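\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\defas}{\coloneqq}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sT}{\mathsf{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{Proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[theorem]{Remark}

\begin{document}

\title{\Large Belief-stationary strategies in POMDPs\\ with Long-run Average Objectives}
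\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chatterjee, Saona and Ziliotto showed that finite automata approximate the long-run value of a Partially Observable Markov Decision Process (POMDP). We prove that a decision-maker who knows the current belief needs no other memory, no clock and no randomization. In every finite POMDP, some deterministic function of the belief is approximately optimal, after every history, for the long-run average of the expected stage rewards. Such strategies were known for blind MDPs and under ergodicity assumptions. We also show that an approximately optimal strategy cannot always be both belief-stationary and finite-memory.
\end{abstract}

\section{Introduction}

In a Partially Observable Markov Decision Process (POMDP), a decision-maker controls a finite Markov chain and sees it only through signals. The conditional law of the current state, called the \emph{belief}, is the state variable of a fully observed problem. For discounted rewards, dynamic programming therefore gives an optimal strategy that is \emph{belief-stationary}: its action is a function of the current belief.

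This argument breaks down for long-run average rewards. There are infinitely many beliefs, and in a countable Markov Decision Process (MDP) stationary strategies can be far from optimal, even if they randomize; see Ross~\cite{Ross71}, and~\cite{MM23} for a study of the memory that countable MDPs require. Rosenberg, Solan and Vieille~\cite{RSV02} proved that every POMDP nevertheless has strategies that are $\eps$-optimal in all long horizons. Venel and Ziliotto~\cite{VZ16} showed that they can be taken pure, and Chatterjee, Saona and Ziliotto~\cite{CSZ22} showed that they can be generated by a finite automaton. Finite controllers had been obtained by Yu and Bertsekas~\cite{YB08} when the value is constant.

Belief-stationary strategies have been obtained in special classes: finite MDPs~\cite{B62}, blind MDPs~\cite{RSV02}, and POMDPs that satisfy a reachability, ergodicity or contraction condition~\cite{Pla80,Bor00,DKY24}. To our knowledge, their existence in general POMDPs was open, even with randomization. In the same direction, \cite[Section~4.2]{CSZ22} asks whether a partition of the beliefs suffices to encode $\eps$-optimal strategies.

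This paper contains the following results.
\begin{itemize}
\item \emph{Strategy complexity.} Every POMDP has a pure belief-stationary strategy that is $\eps$-optimal for the long-run average of the expected stage rewards. There is no assumption on transitions or signals. In particular, the stationary theorem of~\cite{RSV02} extends from blind MDPs to all POMDPs.
\item \emph{Optimality after every history.} The strategy remains $\eps$-optimal after every history. Finite-memory strategies cannot offer this guarantee.
\item \emph{Belief partitions.} A partition with one cell per action suffices if the belief itself is updated. No finite partition suffices, in general, if only the cell is remembered.
\end{itemize}
Our criterion averages the rewards expected given the past. The criterion of~\cite{CSZ22} averages the realized rewards. They have the same value, and they agree strategy by strategy when rewards are observed. We do not settle the stationary problem for realized rewards that are hidden; see Section~\ref{sec:objectives}.

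\section{Model and statement of results}

\subsection{Model}

A POMDP $\Gamma=(\mc K,\mc A,\mc S,q,g)$ has finite sets of states, actions and signals, a transition function $q\colon\mc K\times\mc A\to\Delta(\mc K\times\mc S)$ and a reward function $g\colon\mc K\times\mc A\to[0,1]$. The first state $K_1$ has a known law $p\in\Delta(\mc K)$. At stage $t\ge1$ the decision-maker chooses $A_t$, the reward is $G_t\defas g(K_t,A_t)$, and $(K_{t+1},S_t)$ has law $q(K_t,A_t)$. Only $S_t$ is announced.

A \emph{history} is a finite word over $\mc A\times\mc S$, and a \emph{strategy} maps histories to actions. Put
\[
\gamma^p_\infty(\sigma)\defas\EE^p_\sigma\Big(\liminf_{n\to\infty}\frac1n\sum_{t=1}^nG_t\Big),
\qquad v_\infty(p)\defas\sup_\sigma\gamma^p_\infty(\sigma).
\]
The \emph{value} $v_\infty$ is also the limit of the $n$-stage values and of the discounted values~\cite{RSV02,VZ16}.

Beliefs are row vectors, and $|x|$ is the total mass of a nonnegative vector $x$. Let $Q_{a,s}(k,k')\defas q(k,a)(k',s)$, and let $Q_h$ be the product of these matrices along a history $h$. If $|pQ_h|>0$, the belief $p^h\defas pQ_h/|pQ_h|$ is said to be \emph{reachable} from $p$. We write
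\[
g(p,a)\defas\sum_kp(k)g(k,a),\qquad \sP_af(p)\defas\sum_s|pQ_{a,s}|\,f\big(p^{(a,s)}\big).
\]
Let $P_t$ be the belief at stage $t$. Then $\bar G_t\defas g(P_t,A_t)$ is the expectation of $G_t$ given the past actions and signals. The long-run average objective of the belief MDP is
\[
\bar\gamma^p_\infty(\sigma)\defas\EE^p_\sigma\Big(\liminf_{n\to\infty}\frac1n\sum_{t=1}^n\bar G_t\Big).
\]
By Fatou's lemma,
\begin{equation}\label{eq:fatou}
\bar\gamma^p_\infty(\sigma)\le\liminf_{n\to\infty}\EE^p_\sigma\Big(\frac1n\sum_{t=1}^nG_t\Big)\le v_\infty(p).
\end{equation}

\subsection{Contribution}

\begin{Definition}[Finite-memory strategy]
An \emph{automaton} has a finite memory set $\mc M$. In memory state $m$ it plays an action $a_m$, and on receiving the signal $s$ it moves to a memory state $ms$. A strategy has \emph{finite memory} if it is generated by an automaton from some initial memory state.
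\end{Definition}

\begin{Definition}[Belief-stationary strategy]
A map $\pi\colon\Delta(\mc K)\to\mc A$ defines, from each initial belief, the strategy $A_t=\pi(P_t)$. We call it \emph{belief-stationary} and also denote it by $\pi$.
\end{Definition}

We use the following theorem as a black box.

\begin{theorem}[Chatterjee, Saona and Ziliotto~\cite{CSZ22}]\label{thm:CSZ}
For each POMDP, belief $p$ and $\eps>0$, some finite-memory strategy $\sigma$ satisfies $\gamma^p_\infty(\sigma)\ge v_\infty(p)-\eps$.
\end{theorem}

Here is our main theorem.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a POMDP, let $\eps>0$, and let $\mc X_0$ be a countable set of initial beliefs. There is a map $\pi\colon\Delta(\mc K)\to\mc A$ such that
\[
\bar\gamma^p_\infty(\pi)\ge v_\infty(p)-\eps
\]
for every $p\in\mc X_0$ and every belief $p$ reachable from $\mc X_0$.
\end{theorem}

In particular $\pi$ is \emph{$\eps$-optimal after every history}: following any history $h$ of positive probability, its continuation obtains at least $v_\infty(p^h)-\eps$. The next two statements compare this with finite memory. Both hold for $\gamma_\infty$ and for $\bar\gamma_\infty$.

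\begin{Proposition}\label{prop:both}
There are a two-state POMDP and an initial belief of value $1$ at which no finite-memory belief-stationary strategy obtains more than $1/2$.
\end{Proposition}

\begin{Proposition}\label{prop:perfect}
There are a POMDP and an initial belief such that, for $\eps<1/2$, no finite-memory strategy is $\eps$-optimal after every history.
\end{Proposition}

Section~\ref{sec:consequences} draws consequences, and Section~\ref{sec:examples} proves the two propositions. Section~\ref{sec:structure} reduces Theorem~\ref{thm:main} to two lemmas. The harder one is proved in Section~\ref{sec:levels} and the other in Appendix~\ref{app:defect}.

\section{Consequences of the results}\label{sec:consequences}

\subsection{Uniform optimality}

\begin{Corollary}
For each POMDP, initial belief and $\eps>0$, a single pure belief-stationary strategy is $\eps$-optimal in the $n$-stage problem for all large $n$, and in the discounted problem for all discount factors close to $1$.
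\end{Corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $\eps/2$ and use~\eqref{eq:fatou}. The lower limit of the Abel means of a bounded sequence is at least that of its Ces\`aro means, and both families of values converge to $v_\infty$.
\end{proof}

\subsection{Objective comparison}\label{sec:objectives}

\begin{Corollary}
Suppose that $g(k,a)=\sum_{k',s}q(k,a)(k',s)\,\phi(a,s)$ for some $\phi\colon\mc A\times\mc S\to\RR$, as happens when rewards are observed. Then Theorem~\ref{thm:main} holds with $\gamma_\infty$ in place of $\bar\gamma_\infty$.
\end{Corollary}

\begin{proof}
The sequences $G_t-\phi(A_t,S_t)$ and $\bar G_t-\phi(A_t,S_t)$ are bounded martingale differences, for the full and the observed filtration respectively. Their averages vanish almost surely, so $\gamma_\infty=\bar\gamma_\infty$.
\end{proof}

\begin{Remark}
In general the two payoffs of a given strategy can differ. The strategy may favour two indistinguishable states in turn, over longer and longer periods, while $\bar G_t$ stays constant. Our construction does not exclude this, and we leave open whether Theorem~\ref{thm:main} holds for $\gamma_\infty$ in every POMDP.
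\end{Remark}

\subsection{Belief partitions}

The question of~\cite[Section~4.2]{CSZ22} has two natural readings. In the first, the decision-maker updates the belief and plays according to its cell. For $\bar\gamma_\infty$ and for uniform optimality the answer is positive, with the cells $\pi^{-1}(a)$ of Theorem~\ref{thm:main}.

In the second reading, the cells are the memory states of an automaton, so the current cell and the signal determine the next cell. Such a strategy is both finite-memory and belief-stationary. By Proposition~\ref{prop:both}, the answer is then negative.

\section{Examples}\label{sec:examples}

\subsection{Proof of Proposition~\ref{prop:both}}

\begin{Example}\label{ex:guess}
States, actions and signals all lie in $\{+,-\}$. The state is uniform and never changes. Each signal equals the state with probability $3/4$, independently. The reward is $1$ if the action equals the state and $0$ otherwise.
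\end{Example}

The belief is a one-to-one function of the number $n\in\ZZ$ of signals $+$ minus the number of signals $-$. Playing the sign of $n$ shows that the value is $1$.

Consider a strategy that plays an action $a(n)$ and has finite memory. Two signal words $+^i$ and $+^{i'}$ with $i<i'$ lead to the same memory state. Hence $a(i+j)=a(i'+j)$ for all $j\in\ZZ$. In either state, $n$ modulo $i'-i$ is an irreducible Markov chain with uniform invariant law. So the action $+$ has the same almost sure frequency in both states, and $\gamma_\infty=1/2$. The expected averages also tend to $1/2$, so $\bar\gamma_\infty\le1/2$ by~\eqref{eq:fatou}. \qed

\subsection{Proof of Proposition~\ref{prop:perfect}}

\begin{Example}
Modify Example~\ref{ex:guess} so that, at each stage, the signal is replaced by \emph{stop} with probability $1/2$. The action that follows the first \emph{stop} is final. It leads to an absorbing state with reward $1$ if it equals the hidden sign, and with reward $0$ otherwise.
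\end{Example}

If \emph{stop} occurs when $n\ne0$, playing against the sign of $n$ loses at least $1/2$. Under a finite-memory strategy, two words $+^i$ and $+^{i'}$ with $i'\ge i+2$ lead to the same memory state. Append $i+1$ signals $-$ and then \emph{stop} to both. The strategy plays the same action after the two words, although $n$ has opposite signs. \qed

\section{Structure of the proof}\label{sec:structure}

Fix $\eps\in(0,1)$. Let $\mc X$ be the countable set of beliefs reachable from $\mc X_0$, including $\mc X_0$. It suffices to define $\pi$ on $\mc X$.

The first lemma says that the payoff promised by an automaton stabilizes at an exponential rate.

\begin{Lemma}\label{lem:defect}
There are an automaton, real functions $F,b,D$ on $\Delta(\mc K)\times\mc M$, and constants $B$ and $\beta\in(0,1)$ with the following properties. Here $(P',M')$ denotes the belief and memory state after the automaton plays one stage from $(p,m)$.
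\begin{enumerate}
\item $F$ is linear in $p$ and takes values in $[0,1]$. Moreover $\EE F(P',M')=F(p,m)$ and $\max_mF(p,m)\ge v_\infty(p)-\eps$.
\item $|b|\le B$ and $g(p,a_m)=F(p,m)+b(p,m)-\EE\, b(P',M')$.
\item $\EE\big[D(P',M')+|F(P',M')-F(p,m)|\big]\le\beta D(p,m)$.
\item For each $m$ there is a finite set $\Phi_m$ of quadratic forms on $\RR^{\mc K}$ such that $D(p,m)$ lies between two positive constant multiples of $\max_{\varphi\in\Phi_m}|\varphi(p)|^{1/2}$.
\end{enumerate}
\end{Lemma}

\begin{Definition}[Risk]
For a target $c\in[0,1]$, put
\[
r_c(p,m)\defas\min\Big\{1,\frac{D(p,m)}{F(p,m)-c}\Big\}\quad\text{if }F(p,m)>c,
\]
and $r_c(p,m)\defas1$ otherwise. The \emph{risk} of a belief is $r_c(p)\defas\min_mr_c(p,m)$.
\end{Definition}

We claim that
\begin{equation}\label{eq:risk}
r_c(p,m)<1\quad\Longrightarrow\quad\EE\, r_c(P',M')\le\beta\, r_c(p,m).
\end{equation}
Write $F',D'$ for the values at $(P',M')$. By item~3, it suffices to check that $r_c(P',M')\le(D'+|F'-F|)/(F-c)$. This is clear if $F'\ge F$. If $F'<F$ and $D'\ge F'-c$, the right side is at least $1$. In the remaining case, the right side arises by adding $F-F'$ to both terms of the fraction $D'/(F'-c)<1$, which increases it.

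The second lemma is the core of the paper. It provides a stationary strategy that meets a fixed target from beliefs of small risk.

\begin{Lemma}\label{lem:key}
For each $c\in[0,1]$ there are maps $\pi_c\colon\mc X\to\mc A$ and $R_c\colon\mc X\to[0,\infty)$, and constants $A_c\ge1$ and $\alpha_c\in(0,1]$, such that:
\begin{enumerate}
\item $R_c\le A_c\,r_c^{\alpha_c}$;
\item $\sP_{\pi_c(p)}R_c(p)\le(1-1/A_c)R_c(p)$ whenever $R_c(p)<1$;
\item under $\pi_c$, from every $p\in\mc X$, we have $\liminf_n\frac1n\sum_{t\le n}\bar G_t\ge c-5\eps$ almost surely on the event that $R_c(P_t)<1$ for all $t$.
\end{enumerate}
\end{Lemma}

We join the strategies $\pi_c$ through a stopping problem. A small cost per stage is the usual device to keep a stationary strategy from postponing forever; compare~\cite{Orn69}.

\begin{proof}[Proof of Theorem~\ref{thm:main} from Lemmas~\ref{lem:defect} and~\ref{lem:key}]
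Let $c$ range over the multiples of $\eps$ in $[0,1]$, and put $\Psi_0\defas\max\{0,\max_c(c-R_c)\}$. For all $p$ and $m$,
\[
\Psi_0(p)\ge F(p,m)-2\eps-\max_cA_c\big(D(p,m)/\eps\big)^{\alpha_c}.
\]
This is trivial if $F(p,m)<\eps$, and otherwise follows by choosing $c\in(F-2\eps,F-\eps]$.

Run the automaton from a memory state that maximizes $F(p,\cdot)$. Then $F$ is a martingale, and the expectation of the bounded function $D$ decays geometrically. So there is $n\ge1$, independent of $p$, with $\EE\Psi_0(P_{n+1})\ge v_\infty(p)-4\eps$.

Put $\eta\defas\eps/n$. Let $\Psi(p)$ be the supremum of $\EE[\Psi_0(P_{\tau+1})-\eta\tau]$ over strategies and bounded stopping times $\tau\ge0$. Then
\[
\Psi=\max\{\Psi_0,\ \max_a\sP_a\Psi-\eta\},\qquad 0\le\Psi\le1,\qquad\Psi\ge v_\infty-5\eps.
\]
Define $\pi(p)$ as follows.
\begin{itemize}
\item If $\Psi(p)>\Psi_0(p)$, take a maximizing action. The drift of $\Psi$ is $\eta$.
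\item If $\Psi(p)=\Psi_0(p)>0$, select $c$ with $\Psi(p)=c-R_c(p)$ and play $\pi_c(p)$. Then $R_c(p)<1$, so the drift of $\Psi$ is at least $R_c(p)/A_c$.
\item If $\Psi(p)=0$, play any action. The drift is nonnegative.
\end{itemize}
Thus $\Psi(P_t)$ is a bounded submartingale. It has a limit $\Psi_\infty$ with $\EE\Psi_\infty\ge\Psi(p)$, and the sum of its drifts is almost surely finite.

On $\{\Psi_\infty>0\}$, the second case therefore applies at all late stages, and the selected targets $c_t$ satisfy $R_{c_t}(P_t)\to0$. Hence $c_t\to\Psi_\infty$, so $c_t=\Psi_\infty$ eventually. Apply item~3 of Lemma~\ref{lem:key} and the Markov property, for each $c$ and each starting stage. We get $\liminf_n\frac1n\sum_{t\le n}\bar G_t\ge\Psi_\infty-5\eps$ almost surely, and this is trivial on $\{\Psi_\infty=0\}$. So $\bar\gamma^p_\infty(\pi)\ge v_\infty(p)-10\eps$ on $\mc X$, and $\eps$ was arbitrary.
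\end{proof}

\section{Levels and proof of Lemma~\ref{lem:key}}\label{sec:levels}

Fix $c\in[0,1]$ and write $r$ for $r_c$. A \emph{rule} on a set of beliefs assigns an action to each of them. Ties are broken according to a fixed order. As $\mc X$ is countable, all the constructions below are measurable.

\subsection{Notation}

\begin{Definition}[Safe belief]
A belief $p$ is \emph{safe} if, for some integer $k\ge1$,
\[
V_k(p)\defas\inf_\sigma\EE^p_\sigma\sum_{n\ge0}\exp\Big(\frac1k\sum_{t=1}^n(c-5\eps-\bar G_t)\Big)<\infty.
\]
\end{Definition}

\begin{Lemma}\label{lem:safe}
Beliefs of risk $0$ are safe. There is a rule on the safe beliefs under which the belief stays safe and $\liminf_n\frac1n\sum_{t\le n}\bar G_t\ge c-5\eps$ almost surely.
\end{Lemma}

\begin{proof}
If $r(p,m)=0$, then~\eqref{eq:risk} shows that $F>c$ forever along the play of the automaton. By Lemma~\ref{lem:defect}(2), $\sum_{t\le n}(c-\bar G_t)$ is at most $2B$ plus a martingale with bounded increments. Hoeffding's lemma gives $V_k(p)<\infty$ for large $k$.

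We have $V_k(p)=1+\min_ae^{(c-5\eps-g(p,a))/k}\,\sP_aV_k(p)$. At a safe belief, take the least $k$ with $V_k(p)<\infty$ and play a minimizer for that $k$. Along the play $k$ cannot increase, so it is eventually constant. When minimizers for a fixed $k$ are played forever, iterating the equation shows that the series defining $V_k$ has finite expectation. Its terms then tend to $0$ almost surely. The Markov property gives the claim.
\end{proof}

We now modify the dynamics on $\mc X$. All safe beliefs are merged into an absorbing state $\dagger$ with $r(\dagger)=0$. From an unsafe belief of risk $1$, every action leads to $\dagger$. In the rest of this section, a \emph{state} is $\dagger$ or an unsafe belief.

The \emph{level} of a state is $\ell(p)\defas-\log r(p)$, which is finite except at $\dagger$. Put $x_u(p)\defas e^ur(p)$. We say that $p$ is \emph{below} $u$ if $\ell(p)<u$, that is, if $x_u(p)>1$. Let $T_u$ be the number of stages played before the level is at least $u$ for the first time.

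To \emph{clean} at $p$ is to play $a_m$, where $m$ minimizes $r(p,m)$. By~\eqref{eq:risk}, cleaning satisfies $\sP r\le\beta r$ at every state. Put
\[
\kappa\defas\frac4{1-\beta},\qquad\lambda\defas\log\frac2{1+\beta},\qquad\kappa_1\defas\frac{1+\kappa}\lambda,\qquad\kappa_2\defas\frac{2B+\kappa}{1-\beta}.
\]
By Jensen's inequality, cleaning at a state below $u$ gives
\begin{equation}\label{eq:log}
\sP\log(1+x_u)\le\log(1+\beta x_u)\le\log(1+x_u)-\lambda.
\end{equation}

The \emph{loss} at stage $t$ is $c-3\eps-\bar G_t\in[-4,1]$. The \emph{drawdown} of a sequence of consecutive stages is the largest total loss of an initial segment, possibly empty. It is nonnegative and subadditive under concatenation.

Finally, let $W$ be a large integer, and set
\[
\alpha\defas1/W,\qquad w\defas(\log W)^2,\qquad H\defas W^3,\qquad\theta\defas W^{-7}.
\]
All statements below are for $W$ large enough in terms of $\Gamma$, $\eps$, $c$ and the objects of Lemma~\ref{lem:defect}. Constants in $O(\cdot)$ depend only on these data.

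\subsection{Illustration}

Think of two actions. Working pays well but exposes the decision-maker to the current risk. Cleaning lowers the risk and pays nothing. An automaton can clean once in a long while, but a stationary strategy must choose one action at each belief.

If a well-paid strategy returns almost surely to the same belief, that belief should be safe and cleaning is unnecessary. Lemma~\ref{lem:return} shows that even an approximate return of this kind must be exact. Otherwise, working keeps producing new beliefs, and we can clean at a sparse random set of them. We carry this out in one slab of levels at a time, from the bottom up, and finally fix one outcome of the random choices.

\subsection{Two properties of beliefs}

\begin{Lemma}[Approximate returns are exact]\label{lem:return}
Consider the original dynamics. Let $p_n\to p$ be beliefs and let $\sigma$ be a strategy. Let $\mc W$ be a prefix-free set of nonempty histories, each of positive probability under $\PP^p_\sigma$, with total probability $1$. Suppose that:
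\begin{enumerate}
\item $\sigma$ starts afresh after each $h\in\mc W$;
\item for each $h\in\mc W$, we have $p_n^h=p_n$ for all large $n$;
\item $\sup_j\EE^p_\sigma\exp\big(\theta\sum_{t\le j}(c-3\eps-\bar G_t)\big)<\infty$.
\end{enumerate}
Then $p_n$ is safe for all large $n$.
\end{Lemma}

\begin{proof}
Let $h\in\mc W$ and $\mu_h\defas|pQ_h|$. For large $n$, the number $|p_nQ_h|$ is an eigenvalue of $Q_h$ with eigenvector $p_n$. It tends to $\mu_h$ and the spectrum is finite, so $p_nQ_h=\mu_hp_n$ for large $n$. The subspace
\[
\mc E\defas\{x\in\RR^{\mc K}:xQ_h=\mu_hx\text{ for all }h\in\mc W\}
\]
is defined by finitely many of these equations. So it contains $p_n$ for large $n$, and also $p$.

From any belief in $\mc E$, the history generated by $\sigma$ is a concatenation of independent words of law $(\mu_h)$. Thus all beliefs in $\mc E$ induce the same law on histories.

For large $n$ we have $p_n\ge(1-\eps)p$ coordinatewise, so $p_n=(1-\eps)p+\eps y$ for a belief $y\in\mc E$. It follows that $p_n^h=(1-\eps)p^h+\eps y^h$ after every history of positive probability. Replacing $p$ by $p_n$ therefore lowers each $\bar G_t$ by at most $\eps$. By item~3, the series defining $V_{1/\theta}(p_n)$ converges geometrically.
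\end{proof}

Levels can jump by arbitrarily large amounts. The next lemma will show that they rarely do.

\begin{Lemma}[Levels cluster]\label{lem:cluster}
For each $n$ there is $J$, independent of $W$, with the following property. For every $p\in\mc X$, the positive finite levels of the beliefs reachable from $p$ in at most $n$ stages are covered by $|\mc K|^4$ intervals of length $J$.
\end{Lemma}

\begin{proof}
By items~1 and~4 of Lemma~\ref{lem:defect} and homogeneity, each such level is within a constant of $\frac12(\log|\varphi(p)|-\log|\varphi'(p)|)$. Here $\varphi(p)=\big(|pQ_h|(F(p^h,m)-c)\big)^2$, and $\varphi'(p)$ is an element of $\Phi_m$ evaluated at $pQ_h$. These are quadratic forms in $p$, taken from a finite set $\Phi$ that depends only on $n$.

Order $\Phi$ by increasing $|\varphi(p)|$. Call a form a \emph{leader} if it is not in the span of its predecessors. There are at most $|\mc K|^2$ leaders. Each nonzero $\varphi$ is a combination of the leaders up to it, with coefficients bounded in terms of $\Phi$. If $\varphi_*$ is the last of these leaders, then $|\varphi_*(p)|\le|\varphi(p)|\le C_\Phi|\varphi_*(p)|$. So the finite values of $\log|\varphi(p)|$ lie in $|\mc K|^2$ intervals of bounded length. Taking differences proves the lemma.
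\end{proof}

\subsection{Bases and slabs}

\begin{Definition}[Base]
Let $u\ge1$. A \emph{$u$-base} is a rule on the states below $u$ such that, from each of these states $p$,
\begin{equation}\label{eq:base}
\EE\sum_{t=1}^{T_u}x_u(P_t)^\alpha\le\kappa\, x_u(p),\qquad\EE\, e^{\theta Y}\le1+\theta\kappa\, x_u(p),
\end{equation}
where $Y$ is the drawdown of the first $T_u$ stages.
\end{Definition}

In particular, $\EE T_u$ and $\EE Y$ are at most $\kappa x_u(p)$.

\begin{Lemma}\label{lem:clean}
Suppose that, at each state below $u$, a rule either cleans or satisfies~\eqref{eq:base}. Then it is a $u$-base.
\end{Lemma}

\begin{proof}
Write $x=x_u$. At a cleaning state, $x\ge1$ and $\sP x\le\beta x$. Since $\theta$ is small,
\[
x^\alpha+\kappa\sP x\le\kappa x,\qquad e^\theta(1+\theta\kappa\sP x)\le1+\theta\kappa x.
\]
Induction on $n$ gives~\eqref{eq:base} with $\min(T_u,n)$ in place of $T_u$. Let $n\to\infty$.
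\end{proof}

A \emph{slab} is given by a $u$-base and a level $u'\in\{u+W+1,\dots,u+2W\}$. Its states are those with level in $[u,u')$. They form the \emph{work zone} $[u,u'-w)$ and the \emph{top zone} $[u'-w,u')$.

A \emph{move} from a state $p$ of level at least $u$ consists of playing one action $a$, and then following the base as long as the level is below $u$. Let $\sM_a$ be the transition operator of this move.

The \emph{cost} $\Lambda$ of a move is the loss of its first stage plus the drawdown of its other stages. The total loss up to any stage of the $n$-th move is at most $\Lambda_1+\dots+\Lambda_n$. Define
\[
\zeta(p,a)\defas\kappa\,\sP_a\big[x_u\one_{x_u>1}\big](p),\qquad\rho(p,a)\defas g(p,a)-c+\eps-\zeta(p,a).
\]
By~\eqref{eq:base},
\begin{equation}\label{eq:cost}
\EE\Lambda\le-\rho(p,a)-2\eps.
\end{equation}

\begin{Definition}[Certificate]
Functions on a slab are extended by $0$ at levels $u'$ and above. A \emph{certificate} for a rule $\pi$ on the slab is a function $U$ such that, at each state $p$ of the slab,
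\[
|U(p)|\le H,\qquad U(p)\le\rho(p,\pi(p))+\sM_{\pi(p)}U(p).
\]
\end{Definition}

Call $a$ \emph{admissible} at $p$ if $\zeta(p,a)\le3H$. A rule with a certificate uses only admissible actions. For a move with an admissible action, the expected duration and the expected sum of $x_u^\alpha$ over its stages are at most $1+3H$.

\begin{Lemma}\label{lem:drawdown}
Let $U$ be a certificate for $\pi$. A move of $\pi$ from a state $p$ of the slab, with endpoint $P'$, satisfies
\[
\EE\, e^{\theta(\Lambda-U(P'))}\le(1-\eps\theta)\,e^{-\theta U(p)}.
\]
Consequently the moves made up to time $T_{u'}$ satisfy $\EE\exp\big(\theta\sup_{n\ge0}(\Lambda_1+\dots+\Lambda_n)\big)\le2/(\eps\theta)$.
\end{Lemma}

\begin{proof}
Write $\Lambda+U(p)-U(P')=\xi+Y$, where $Y\ge0$ is the drawdown term of $\Lambda$. Then $|\xi|\le3H$, $\EE\xi+\zeta\le-2\eps$ and $\EE(e^{\theta Y}-1)\le\theta\zeta$. Hence
\[
\EE\, e^{\theta(\xi+Y)}\le\EE\, e^{\theta\xi}+e^{3\theta H}\theta\zeta\le1+\theta(\EE\xi+\zeta)+27\theta^2H^2\le1-\eps\theta.
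\]
By iteration, $e^{\theta(\Lambda_1+\dots+\Lambda_n)}$ has expectation at most $e^{2\theta H}(1-\eps\theta)^n$ on the event that $n$ moves are made. Sum over $n$.
\end{proof}

On a slab, put
\[
U_0\defas-\kappa_1\log(1+x_{u'}),\qquad M\defas(2W+1)/\lambda,\qquad N\defas\lceil\kappa_1(2W+1)/\eps\rceil.
\]
Cleaning has $\rho\ge-1-\kappa$, and the endpoint of a move has at least the level reached after its first stage. So~\eqref{eq:log} shows that $U_0$ is a certificate for cleaning. It also shows that cleaning reaches level $u'$ in at most $M$ moves on average. We have $-\eps N\le U_0\le0$ on the slab, and $U_0\ge-\kappa_1(w+1)$ on the top zone.

The next lemma shows that a slow slab is absorbed by a cleaning zone of logarithmic width. Put $C_i\defas2^iW^{10}$.

\begin{Lemma}[Extension]\label{lem:extension}
Let $i\ge0$ be an integer. Let $\pi$ be a rule on a slab that has a certificate, cleans on the top zone, and reaches level $u'$ in at most $C_iM$ moves on average from every state of the slab. Then the base, $\pi$, and cleaning on $[u',u'+i)$ together form a $(u'+i)$-base.
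\end{Lemma}

\begin{proof}
Put $x\defas x_{u'+i}$, $X\defas e^{w+i}$ and $y\defas1+\min(x,X)$. On the work zone, $y$ takes its maximal value. On the cleaning zone $[u'-w,u'+i)$ we have $y=1+x$.

Below $u'-w$ we have $x\ge X\max(1,x_u)$. By Lemma~\ref{lem:clean}, it therefore suffices to bound the two expectations in~\eqref{eq:base}, for the level $u'+i$, by $\kappa X\max(1,x_u)$ and $\theta\kappa X\max(1,x_u)$.

\emph{First expectation.} Let $\tau\le C_iM$ be the expected number of moves needed to reach level $u'$. The nonnegative function $\tau+(C_iM+1)\lambda^{-1}\log y$ decreases by at least $1$ in mean at each move from $[u,u'+i)$. On the work zone this is due to $\tau$, and on the cleaning zone to~\eqref{eq:log}. So level $u'+i$ is reached in $O(W^{12})2^i(1+i)$ moves on average. Since $x^\alpha\le e^{2+i/W}x_u^\alpha$, the first expectation is at most
\[
e^{2+i/W}\big(\kappa x_u+O(W^{15})2^i(1+i)\big)\le\kappa X\max(1,x_u).
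\]
The inequality holds uniformly in $i$, because $2e^{1/W}\le5/2<e$ and $e^w$ exceeds every fixed power of $W$.

\emph{Second expectation.} Let $U$ be the certificate and $V\defas e^{-\theta U}\sqrt y$. We claim that each move from a state $p$ with level in $[u,u'+i)$ satisfies
\[
\EE[e^{\theta\Lambda}V(P')]\le(1-\eps\theta)V(p).
\]
On the work zone this follows from Lemma~\ref{lem:drawdown}. On the cleaning zone $\sP x_u\le x/X$, so the left side is at most
\begin{align*}
e^{\theta(1+H)}\,\sP\big[(1+\theta\kappa x_u)\sqrt y\,\big]
&\le e^{\theta(1+H)}\Big(\sqrt{1+\beta x}+\theta\kappa\sqrt{1+X}\,\frac xX\Big)\\
&\le e^{\theta(1+H)}\big(e^{-\lambda/2}+2\theta\kappa\big)\sqrt y\ \le\ (1-\eps\theta)V(p).
\end{align*}
Summing over moves as in Lemma~\ref{lem:drawdown} gives the bound $2\sqrt{1+X}/(\eps\theta)$ from levels in $[u,u'+i)$. From a state below $u$, it is multiplied by at most $1+\theta\kappa x_u\le2x_u$. Finally, $4\sqrt{1+X}/(\eps\theta)\le\theta\kappa X$ because $X\ge e^w$.
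\end{proof}

\subsection{A random rule on a slab}

We need a rule that earns a high reward and still leaves the slab. A \emph{modulus} is an increasing sequence of integers $(L_j)_{j\ge1}$. A random time $T$ \emph{obeys} it if $\PP(T>L_j)\le2^{-j}$ for all $j$. When a rule is random, probabilities include its randomness unless we condition on it.

\begin{Lemma}[Mixing]\label{lem:mixing}
Fix $\delta,\eta\in(0,1)$ and a modulus. There is $L$ with the following property. Consider any slab, a state $p$ in it, and rules $\pi,\tilde\pi$ with a common certificate. Suppose that $T_{u'}$ obeys the modulus
\begin{enumerate}
\item[(a)] from $p$ under $\pi$, and
\item[(b)] from each $p'$ with $\tilde\pi(p')\ne\pi(p')$, when $\tilde\pi(p')$ is played once and $\pi$ is used afterwards.
\end{enumerate}
Give each state of the slab, independently and once and for all, the action of $\pi$ with probability $\delta$ and that of $\tilde\pi$ otherwise. Then $\PP(T_{u'}>L)\le\eta$ from $p$.
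\end{Lemma}

\begin{proof}
Otherwise, for each $n$ there is an instance, with initial state $p_n$, in which $\PP(T_{u'}>n)>\eta$. We may assume that $p_n\to p$.

\emph{Step 1: a limit process.} Consider the histories with $|pQ_h|>0$. Pass to a diagonal subsequence such that, for any two of them $h,h'$, the following data are eventually constant in $n$:
\begin{itemize}
\item whether $p_n^h=p_n^{h'}$;
\item whether $p_n^h$ is safe, whether it has risk $1$, and whether it lies below, in or above the slab;
\item the actions that the base and the two rules assign to $p_n^h$.
\end{itemize}
Identify $h$ and $h'$ when $p_n^h=p_n^{h'}$ eventually, and call the classes \emph{vertices}. Distinct vertices may have the same limit belief. Under the action $a$, the vertex of $h$ leads to that of $h(a,s)$ with probability $|p^hQ_{a,s}|$. Vertices that are safe or above the slab are \emph{exits}, where the process stops. Any other vertex of risk $1$ leads directly to an exit. Toss an independent coin at each slab vertex to choose between $\pi$ and $\tilde\pi$.

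For each finite horizon, the law of the play in instance $n$ converges to that of this process. So the process never exits with probability at least $\eta$, and it inherits (a) and (b). Its moves have expected duration at most $1+3H$. Hence a play that never exits visits the slab infinitely often.

\emph{Step 2: almost surely, no vertex is visited infinitely often.} Otherwise, for some values of the coins, the resulting Markov chain has a recurrent class that contains no exit and contains a slab vertex, say that of $h$. This class has no vertex of risk $1$, so its transitions are those of the original dynamics. Let $\sigma$ be the strategy played from this vertex, and let $\mc W$ be the set of first-return histories.

The sequence $p_n^h\to p^h$ satisfies items~1 and~2 of Lemma~\ref{lem:return}. For a fixed horizon and large $n$, the strategy $\sigma$ agrees, on its histories of positive probability, with a mixture of the two rules of instance $n$. That mixture has a certificate. Passing to the limit in Lemma~\ref{lem:drawdown} gives item~3, with the bound $2/(\eps\theta)$. So $p_n^h$ is safe for large $n$, although its vertex is not an exit. This is a contradiction.

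\emph{Step 3: the process exits almost surely.} Call a stage a \emph{deviation} if it is played in the slab with an action different from that of $\pi$. By (a), (b) and the Markov property given the coins, almost every play that never exits has infinitely many deviations.

Let $\mu\defas|\mc S|^{-L_1}/2$. Let $\mc D_j$ be the set of vertices from which $\pi$ and the base have a path to an exit of at most $j$ stages, all of whose transitions have probability at least $\mu$. By (b), each deviation leads to $\mc D_{L_1}$ with conditional probability at least $\mu$. By the conditional Borel--Cantelli lemma, almost every play that never exits visits $\mc D_{L_1}$ infinitely often.

Suppose that a play visits $\mc D_j$ infinitely often, with $j\ge1$. By Step~2, it makes infinitely many first visits to vertices of $\mc D_j$. At a first visit, the coin of the vertex, if it has one, is independent of the past. So the next vertex is in $\mc D_{j-1}$ with conditional probability at least $\delta\mu$, and $\mc D_{j-1}$ is almost surely visited infinitely often too. By induction the play reaches $\mc D_0$, the set of exits. This contradicts Step~1.
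\end{proof}

Define the Bellman operator of a slab by $\sT U\defas\max_a\{\rho(\cdot,a)+\sM_aU\}$ on the work zone, and $\sT U\defas U$ on the top zone. We now run value iteration, skipping a few updates at random.

\begin{Lemma}[Randomized value iteration]\label{lem:rounds}
For each $\eta\in(0,1)$ there is $L$ with the following property. Every slab has a random rule $\pi$ that cleans on the top zone, with a random certificate $U$, such that $|U|\le2N$ and, from each state $p$ of the slab,
\[
\EE\, U(p)\ge\sT^NU_0(p)-\eta,\qquad\PP(T_{u'}>L)\le\eta.
\]
\end{Lemma}

\begin{proof}
Put $\delta\defas\eta/(8N^2)$. We construct rules $\pi_k$ with certificates $U_k$, for $0\le k\le N$, such that $U_0\le U_k\le2k$. We also ensure that $\pi_k$ is \emph{tight}: $\PP(T_{u'}>L)\to0$ as $L\to\infty$, uniformly over all slabs and all their states. Let $\pi_0$ be cleaning. It is tight, since $\EE T_{u'}\le M(1+3H)$.

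Suppose that $\pi_k$ is tight. Tightness persists if an admissible action is played first. Indeed, that move has expected duration at most $1+3H$ and is independent of $\pi_k$. So there is a modulus, common to all slabs, such that
\[
\PP(T_{u'}>L_j)\le\delta4^{-j}/|\mc A|\qquad(j\ge1)
\]
from every state and for every admissible first action. Call $p$ \emph{eligible} if, conditionally on $\pi_k$, the time $T_{u'}$ obeys this modulus for every admissible first action at $p$. By Markov's inequality and a union bound, each state is eligible with probability at least $1-\delta$.

At eligible states of the work zone, let $\tilde\pi$ play a maximizer in $\sT U_k$. Elsewhere let $\tilde\pi=\pi_k$. As $\sT U_k\ge U_k$, the function $U_k$ is a certificate for both rules.

Update each eligible state independently with probability $1-\delta$. At updated states put $(\pi_{k+1},U_{k+1})=(\tilde\pi,\sT U_k)$, and elsewhere keep $(\pi_k,U_k)$. Since $\rho\le2$, we have $U_k\le U_{k+1}\le2(k+1)$. Moreover
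\[
U_{k+1}\le\rho(\cdot,\pi_{k+1})+\sM_{\pi_{k+1}}U_k\le\rho(\cdot,\pi_{k+1})+\sM_{\pi_{k+1}}U_{k+1},
\]
so $U_{k+1}$ is a certificate for $\pi_{k+1}$.

To see that $\pi_{k+1}$ is tight, fix $\eta'\in(0,1)$. By the tightness of $\pi_k$ and Markov's inequality, we can enlarge the modulus so that, for each initial state, hypothesis (a) of Lemma~\ref{lem:mixing} holds with probability at least $1-\eta'$. Hypothesis (b) holds by eligibility. Applying that lemma conditionally on $(\pi_k,U_k)$ gives a uniform $L$ with $\PP(T_{u'}>L)\le2\eta'$.

Finally, each state misses its update with probability at most $2\delta$, and $0\le\sT U_k-U_k\le4N$. As $\sT$ is convex, $\EE U_{k+1}\ge\sT(\EE U_k)-8\delta N$. As $\sT$ is monotone and nonexpansive, $\EE U_N\ge\sT^NU_0-\eta$. Take $(\pi,U)=(\pi_N,U_N)$.
\end{proof}

The automaton provides a lower bound on $\sT^NU_0$ that does not depend on $W$.

\begin{Lemma}[Comparison]\label{lem:comparison}
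Fix a $u$-base and a state $p$ of level at least $u$. If $u'$ is uniform in $\{u+W+1,\dots,u+2W\}$, then $\EE\,\sT^NU_0(p)\ge-\kappa_2-1$.
\end{Lemma}

\begin{proof}
Consider the following play, which does not depend on $u'$. It is divided into \emph{runs}. A run starts the automaton in a memory state of minimal risk, and follows it until the current pair satisfies $e^ur(P_t,M_t)>1$. The base then completes the current move if necessary, and a new run starts.

During a run we have $F>c$, and the level can fall below $u$ only at its end. By~\eqref{eq:risk} and optional stopping, the expectation of $e^ur(P_t,M_t)$ at the end of a run, on the event that it ends, is at most $\beta$. This has two consequences. The expected number of runs is at most $1/(1-\beta)$, and the terms $\zeta$ of a run have expected sum at most $\kappa$. Also, by Lemma~\ref{lem:defect}(2), the sum of $\bar G_t-c$ over a run, cut at a bounded stopping time, has expectation at least $-2B$.

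Stop after $N$ moves, or as soon as the level is at least $u'-w$. Let $\nu$ be the number of moves made and $P^*$ the final state. For each $u'$, dynamic programming gives
\[
\sT^NU_0(p)\ge\EE\Big[\sum_{\text{moves}}\rho+U_0(P^*)\Big]\ge-\kappa_2+\EE\big[\eps\nu+U_0(P^*)\big].
\]
The last bracket can be negative only if $P^*$ is in the top zone and $\nu<\kappa_1(w+1)/\eps$. It is then at least $-\kappa_1(w+1)$. A given state lies in the top zone for at most $w+1$ of the $W$ values of $u'$. So this event has probability $O(w^2/W)$, and its contribution is $O(w^3/W)\le1$ in absolute value.
\end{proof}

The rule of Lemma~\ref{lem:rounds} may be very slow from some states, so it must be truncated before Lemma~\ref{lem:extension} applies. We have no bound on $L$, and a cleaning zone wide enough for $L$ could be too costly. We therefore truncate at a random scale. Large scales are rarely chosen, but the long well-paid stays that they allow compensate for the truncation at small scales.

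\begin{Lemma}[One block]\label{lem:block}
There is an integer $I\ge1$ with the following property. Given a $u$-base, one can draw at random a level $u'$, an integer $i\in\{0,\dots,I\}$ and a rule on the slab, such that:
\begin{enumerate}
\item the hypotheses of Lemma~\ref{lem:extension} always hold;
\item $\PP(i=j)=2^{-j}W^{-8}$ for $1\le j\le I$;
\item from each state of level at least $u$, the expected total cost of the moves made up to time $T_{u'}$ is at most $\kappa_2+3$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\omega\defas4N+1+\kappa=O(W)$ and $\eta\defas1/(1+\omega M)$. Take $L$ from Lemma~\ref{lem:rounds}, and $I\ge1$ with $C_I\ge\omega L$. Draw $u'$ uniformly, then $(\pi,U)$ as in that lemma, and independently $i$ as in item~2.

For $0\le j\le I$, consider an auxiliary problem that ends on reaching level $u'$. At each move one may \emph{follow} $\pi$ for a fee $1$, or \emph{reset}, that is, clean, for a fee $C_j$. Fees are nonnegative and there are two options. So some stationary choice minimizes the expected total fee from all states~\cite[Section~7.3]{Put94}. Let $\pi^j$ be the resulting rule, and let $f_j(p)$ and $n_j(p)$ be its expected numbers of follow and reset moves. The rule we select is $\pi^i$.

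Comparison with always resetting gives $f_j+C_jn_j\le C_jM$. So $\pi^j$ makes at most $C_jM$ moves on average, and $n_j\le M$. It cleans on the top zone. A reset violates the certificate inequality for $U$ by at most $\omega$. Hence $U-\omega n_j$, which is $O(W^2)$, is a certificate for $\pi^j$. This proves item~1.

By this certificate and~\eqref{eq:cost}, the expected total cost under $\pi^j$ from a state $p$ of the slab is at most
\begin{equation}\label{eq:total}
-U(p)+\omega\, n_j(p)-2\eps f_j(p).
\end{equation}
Optimality at the fee $C_j$ gives $f_j+C_jn_j\le f_{j+1}+C_jn_{j+1}$, so $n_j\le n_{j+1}+f_{j+1}/C_j$. Therefore, for every value of $i$,
\[
n_i\le n_I+\sum_{j=1}^I\frac{f_j}{C_{j-1}}=n_I+\frac2{W^2}\sum_{j=1}^I\PP(i=j)\,f_j.
\]
Since $\omega\le\eps W^2$, the average of~\eqref{eq:total} over $j=i$ is at most $-U(p)+\omega n_I(p)$.

Now compare $\pi^I$ with following for $L$ moves and resetting afterwards. This gives $\EE n_I(p)\le L/C_I+M\eta$. So, given $u'$, the expected total cost is at most $-\sT^NU_0(p)+2$. The same bound is trivial if $p$ is above the slab. Lemma~\ref{lem:comparison} gives item~3.
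\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}

Choose $n_*$ with $2|\mc K|^4(2\kappa_2+7)\le\eps n_*$. Let $J$ be given by Lemma~\ref{lem:cluster} for $n_*$, and fix $W\ge J$ large enough for all the preceding statements.

\paragraph{Definition of the rule.}
By Lemma~\ref{lem:clean}, cleaning is a $u_1$-base for $u_1\defas1$. Apply Lemmas~\ref{lem:block} and~\ref{lem:extension} repeatedly, with fresh randomness. This extends a $u_j$-base to a $u_{j+1}$-base, where
\[
u_{j+1}=u_j'+i_j,\qquad W<u_{j+1}-u_j\le2W+I.
\]
Call $[u_j,u_{j+1})$ the $j$-th \emph{block}. We obtain a random rule on all states other than $\dagger$.

\paragraph{Long-run reward.}
Fix an initial state. \emph{Episode} $j$ consists of the stages $T_{u_j}+1,\dots,T_{u_{j+1}}$. It is almost surely finite, and it is empty if the play has jumped over the block. Let $\Xi_j$ be the total cost of its moves up to time $T_{u_j'}$, plus the drawdown of its remaining stages. The total loss of the episode is at most $\Xi_j$.

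Let $\mc F_j$ be generated by the $u_j$-base, the earlier draws, and the play up to time $T_{u_j}$. This play does not depend on the later blocks. Put $d_j\defas\ell(P_{T_{u_j}+1})-u_j\ge0$. Then $d_j$ is $\mc F_j$-measurable and $\Xi_j$ is $\mc F_{j+1}$-measurable.

The remaining stages exist only if $i_j\ge1$ and $d_j<2W+i_j$. By~\eqref{eq:base} at level $u_{j+1}$ and Jensen's inequality, their expected drawdown is at most $\theta^{-1}\log(1+\theta\kappa e^{i_j})\le(1+i_j)W^7$. With Lemma~\ref{lem:block}, this gives
\begin{equation}\label{eq:episode}
\EE[\Xi_j\mid\mc F_j]\le(\kappa_2+3)\one_{d_j<2W}+\frac1W\sum_{i=1}^I2^{-i}(1+i)\one_{d_j<2W+i}.
\end{equation}

Call a stage of the form $T_{u_j}+1$ a \emph{landing}. Among the indices $j$ that share a landing, at most $2+i$ have $d_j<2W+i$. So the right sides of~\eqref{eq:episode} add up to at most $2\kappa_2+7$ per landing.

Consider a play that never reaches $\dagger$. Its distinct landings lie in distinct blocks, and an interval of length $J$ meets at most two blocks. By Lemma~\ref{lem:cluster}, any $n_*$ consecutive stages contain at most $2|\mc K|^4$ landings. Hence the sum of $\EE[\Xi_j\mid\mc F_j]$ over the episodes that precede stage $t$ is at most $\eps t+O(1)$.

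Call $j$ \emph{active} if $d_j<2W+I$. This event is in $\mc F_j$, and the other episodes are empty. At most $(2+I)t$ active episodes start by stage $t$.

The variables $\Xi_j$ have uniformly bounded conditional second moments. Indeed, their positive parts have exponential tails, by Lemma~\ref{lem:drawdown} and~\eqref{eq:base}. Their negative parts are at most four times the number of moves. That number has mean at most $C_IM$ from every state, hence geometric tails. By the strong law for martingales, the sum of $\Xi_j-\EE[\Xi_j\mid\mc F_j]$ over the first $k$ active episodes is almost surely $o(k)$.

By~\eqref{eq:base} at level $u_{j+1}$, the drawdowns of the episodes have uniformly bounded exponential moments. So the drawdown of the $k$-th active episode is also $o(k)$ almost surely. Altogether, the total loss of the first $t$ stages is at most $\eps t+o(t)$. Thus
\begin{equation}\label{eq:lln}
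\liminf_{n\to\infty}\frac1n\sum_{t=1}^n\bar G_t\ge c-4\eps\qquad\text{almost surely, if $\dagger$ is never reached.}
\end{equation}

There are countably many initial states. By Fubini's theorem, some realization of the random rule satisfies~\eqref{eq:lln} from all of them. Let $\pi_c$ be this realization on the unsafe beliefs, and the rule of Lemma~\ref{lem:safe} on the safe ones.

\paragraph{The function $R_c$.}
In the modified dynamics, put
\[
R_c(p)\defas\EE^p_{\pi_c}\sum_{t\ge1}r(P_t)^\alpha.
\]
Thus $R_c=0$ on safe beliefs and $R_c=1$ on unsafe beliefs of risk $1$. Set $u_0\defas0$, and let $\ell(p)\in[u_j,u_{j+1})$. Apply the first inequality of~\eqref{eq:base} to each passage to a level $u_k$ with $k>j$. It starts at level at least $u_{k-1}$, so
\[
R_c(p)\le\sum_{k>j}\kappa\, e^{2W+I}e^{-\alpha u_k}\le A_c\,r(p)^\alpha
\]
for a constant $A_c\ge1$. This is item~1, with $\alpha_c=\alpha$.

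Item~2 is clear at safe beliefs, since $\pi_c$ keeps them safe. If $p$ is unsafe and $R_c(p)<1$, then $r(p)<1$. So the transitions from $p$ were not modified, and
\[
\sP_{\pi_c(p)}R_c(p)=R_c(p)-r(p)^\alpha\le(1-1/A_c)R_c(p).
\]

For item~3, a play along which $R_c<1$ never visits an unsafe belief of risk $1$. If it reaches a safe belief, Lemma~\ref{lem:safe} applies. Otherwise it is a play of the modified dynamics that never reaches $\dagger$, and~\eqref{eq:lln} applies. \qed

\appendix

\section{Proof of Lemma~\ref{lem:defect}}\label{app:defect}

\subsection{The automaton}

Each map $p\mapsto\gamma^p_\infty(\sigma)$ is linear with coefficients in $[0,1]$, so $v_\infty$ is Lipschitz. By Theorem~\ref{thm:CSZ} and compactness, there are finitely many finite-memory strategies such that, at each belief, one of them is $\eps$-optimal. Take the disjoint union of their automata.

Under this automaton, $(K_t,M_t)$ is a finite Markov chain, with matrix $\Pi$ and reward $\tilde g(k,m)\defas g(k,a_m)$. Its gain $f$ and bias $\tilde b$ satisfy $\Pi f=f$ and $\tilde g=f+\tilde b-\Pi\tilde b$~\cite[Section~8.2]{Put94}. For $x\in\RR^{\mc K}$, put
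\[
F(x,m)\defas\sum_kx(k)f(k,m),\qquad b(x,m)\defas\sum_kx(k)\tilde b(k,m).
\]
Then $F(p,m)$ is the payoff $\gamma^p_\infty$ of the automaton started at $m$. Averaging the two equations over $p$ gives items~1 and~2.

\subsection{The function $D$}

For a signal word $z$, let $mz$ be the memory state reached from $m$, and let $Q_{m,z}$ be the matrix of the corresponding history. Write $\bar x\defas\sum_kx(k)$. Define quadratic forms and functions by
\[
\varphi_{m,s}(x)\defas F(xQ_{m,s},ms)\,\bar x-F(x,m)\,\overline{xQ_{m,s}},
\qquad
d_t(p,m)\defas\sum_{z\in\mc S^t}\sum_{s\in\mc S}\big|\varphi_{mz,s}(pQ_{m,z})\big|^{1/2}.
\]
By homogeneity, $d_{t+1}(p,m)=\EE\, d_t(P',M')$. At a belief $p$, the number $\varphi_{m,s}(p)$ is the probability of $s$ times the corresponding increment of $F$. Hence
\begin{equation}\label{eq:d0}
\EE|F'-F|\le d_0\le\big(|\mc S|\,\EE|F'-F|\big)^{1/2}.
\end{equation}
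The bounded martingale $F(P_t,M_t)$ converges in $L^1$. So $d_t(p,m)\to0$ for every $(p,m)$.

We show that this convergence is exponential. A quadratic form in $p$ is a linear form in the symmetric matrix $p^\top p$. So $d_t(\cdot,m)$ extends to all symmetric matrices, as a sum of square roots of absolute values of linear forms. The extension is subadditive and homogeneous of degree $1/2$, and its zero set is a subspace.

By finite dimension there is $k\ge1$ such that, for each $m$, the common zero set $\mc N_m$ of $d_0,\dots,d_{k-1}$ is that of all the $d_t$. Put $\|Z\|_m\defas\sum_{t<k}d_t(Z,m)$.

The matrices $p^\top p$ with $p\in\Delta(\mc K)$ span the symmetric matrices. Choose beliefs $p_i$ such that the $p_i^\top p_i$ form a basis modulo $\mc N_m$. If $Z=\sum_i\mu_i\,p_i^\top p_i$ modulo $\mc N_m$, then
\[
d_t(Z,m)\le\sum_i|\mu_i|^{1/2}d_t(p_i,m),\qquad\sum_i|\mu_i|^{1/2}\le C\|Z\|_m.
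\]
The second inequality follows from homogeneity and compactness of the unit sphere of the quotient. Thus $d_t(Z,m)\le\eta_t\|Z\|_m$ for all $Z$ and $m$, where $\eta_t\to0$.

Choose $t_0\ge1$ with $\eta_{t_0}+\dots+\eta_{t_0+k-1}\le1/2$. Then $t_0$ stages of the automaton reduce the expectation of $\|P_t^\top P_t\|_{M_t}$ by a factor of at least $2$. Hence
\[
d_t(p,m)\le C'\,2^{-t/t_0}\,\|p^\top p\|_m .
\]
Take $\beta\in(2^{-1/t_0},1)$ and $D\defas\sum_{t\ge0}\beta^{-t-1}d_t$. Then $\beta D(p,m)=d_0(p,m)+\EE D(P',M')$, which gives item~3 by~\eqref{eq:d0}.

Finally, $D(p,m)$ lies between two positive constant multiples of $\|p^\top p\|_m$. The latter is a finite sum of terms $|\varphi(p)|^{1/2}$ with $\varphi$ quadratic. This gives item~4. \qed

\end{document}
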